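\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\MB}{M_{\mathrm B}}
\newcommand{\RB}{R_{\mathrm B}}

\begin{document}

\title{Morphisms between character varieties via maps of finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a morphism $f:Y\to X$ of smooth complex quasi-projective varieties, whose
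image has closure $Z$. We give a simpler proof of two theorems of Deng and Liu, valid
for coefficients of any characteristic:
\begin{itemize}
\item the representations of $\pi_1(X)$ of given rank that are trivial on $Y$ restrict
on $Z$, up to semisimplification, to finitely many representations, all with finite image;
\item pull-back by $f$ is quasi-finite on character varieties as soon as the image of
$\pi_1(Z)$ has finite index in $\pi_1(X)$.
\end{itemize}
A short Galois argument makes the monodromy at infinity quasi-unipotent without changing
the monodromy along a given loop of $Z$. Classical harmonic maps of finite energy then
suffice. Neither tame harmonic bundles nor maps of infinite energy are needed.
\end{abstract}

\maketitle

\section{Main results}

Throughout, $f:Y\to X$ is a morphism of connected smooth complex quasi-projective
varieties, $\iota:Z\hookrightarrow X$ is the inclusion of the closure of $f(Y)$, and
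$N\geq1$ is fixed. As $Z$ need not be normal, $\pi_1(Z)$ can be far larger than the image
of $\pi_1(Y)$. Nevertheless, for projective varieties, Deligne showed that a complex
cohomology class of $X$ vanishing on $Y$ vanishes on $Z$ \cite[Proposition 8.2.7]{Del74}.
Lasell \cite{Las95} and Lasell--Ramachandran \cite{LR96} found non-abelian analogues, and
Deng and Liu \cite{DL23} extended these to quasi-projective varieties. The purpose of this
paper is to simplify the proofs of the two theorems of \cite{DL23}. The first one reads
as follows.

\begin{thmx}\label{A}
Let $K$ be a field with prime field $k$. There are finitely many semisimple
representations $\tau_1,\dots,\tau_\ell:\pi_1(Z)\to\GL_N(\overline k)$, each with finite
image, such that the following holds for every $\varrho:\pi_1(X)\to\GL_N(K)$.
\begin{enumerate}
\item[(i)] If $k=\Q$, $\varrho$ is semisimple and $f^*\varrho=1$, then $\iota^*\varrho$
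is conjugate over $\overline K$ to one of the $\tau_i$. In particular its image is finite.
\item[(ii)] If $k=\F_p$ and $f^*\varrho$ has trivial semisimplification, then
$\iota^*\varrho$ has finite image, and its semisimplification is conjugate over
$\overline K$ to one of the $\tau_i$.
\end{enumerate}
\end{thmx}

The second one concerns the $\GL_N$-character variety $\MB(X,N)_k$ of $\pi_1(X)$ over a
prime field $k$.

\begin{thmx}\label{B}
Suppose that the image of $\pi_1(Z)$ has finite index in $\pi_1(X)$. Then the morphism
$j_Y:\MB(X,N)_k\to\MB(Y,N)_k$ induced by $f$ is quasi-finite, for $k=\Q$ and for every
$k=\F_p$.
\end{thmx}

We deduce both, by passing to generic points, from a statement about one representation.

\begin{thmx}\label{C}
Let $\varrho:\pi_1(X)\to\GL_N(K)$ be a representation over any field, assumed semisimple
if $\operatorname{char}K=0$. If $f^*\varrho$ has finite image, so does $\iota^*\varrho$.
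\end{thmx}

Theorem \ref{C} is known from the work of Deng and Yamanoi \cite{DY23,DY24}; see also
Brunebarbe \cite[\S8]{Bru23} for projective $Y$. These works and \cite{DL23} rest on
harmonic maps of \emph{infinite} energy. Specifically, \cite{DL23} uses Mochizuki's
existence, uniqueness and semisimplicity theorems for tame harmonic bundles \cite{Moc07},
and the reduction theorem of Cadorel--Deng--Yamanoi \cite{CDY22}, which is built on
\cite{BDDM22}. We use none of these results, and we prove Theorem \ref{C} directly. Our
analytic input is Theorem \ref{harmonic}, the classical finite energy theory that is
already needed when $X$ is projective.

The idea is the following. A loop $\gamma$ in $Z$ is a concatenation of images of paths in
$Y$. Galois conjugation preserves the endpoints of these paths, so it does not change
$\varrho(\gamma)$ when $f^*\varrho=1$. On the other hand, it raises the eigenvalues of the
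monodromy at infinity to powers. We can therefore move these eigenvalues to roots of unity
while keeping $\varrho(\gamma)$ fixed. The energy is then finite, and the maximum principle
shows that $\varrho(\gamma)$ is bounded at every place. One argument covers all places and
all characteristics.

Several ingredients are borrowed. The Galois action is used in the manner of Grothendieck's
monodromy theorem and of Esnault--Kerz \cite{EK21}. The principle that quasi-unipotent local
systems control all the others is central in \cite{BBT24}. Contracting chains by a
pluriharmonic map goes back to \cite{LR96}. Our contribution is to apply the Galois argument
to a fibre of $\varrho\mapsto\varrho(\gamma)$, which removes infinite energy from the
problem, together with the short deductions of Theorems \ref{A} and \ref{B}.

Section \ref{sec:pre} states the classical results that we quote. Theorems \ref{C} and
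\ref{A} are proved in Section \ref{sec:A}, and Theorem \ref{B} in Section \ref{sec:B}.

\section{Technical preliminaries}\label{sec:pre}

\subsection{Character varieties}
Fundamental groups of complex varieties are finitely generated. Hence the representations
$\pi_1(X)\to\GL_N$ form an affine scheme $\RB(X,N)$ of finite type over $\Z$. The GIT
quotient of $\RB(X,N)_k$ by conjugation is $\MB(X,N)_k$. Its $\overline k$-points are the
conjugacy classes of semisimple representations over $\overline k$. We write
$\varrho^{ss}$ for the semisimplification of $\varrho$ over an algebraic closure, and
$[\varrho]$ for the conjugacy class of $\varrho^{ss}$. By the Brauer--Nesbitt theorem,
$[\varrho]=[\varrho']$ if and only if $\varrho(\gamma)$ and $\varrho'(\gamma)$ have the same
characteristic polynomial for all $\gamma$.

\begin{lemma}\label{generic}
Let $W\subset\RB(X,N)_{\overline k}$ be an irreducible closed subvariety, and
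$\eta:\pi_1(X)\to\GL_N(\overline k(W))$ its generic point. Let $H\subset\pi_1(X)$ be a
subgroup such that all eigenvalues of all elements of $\eta(H)$ lie in $\overline k$. Then
$[\varrho|_H]$ is the same for all points $\varrho$ of $W$, with values in any extension of
$\overline k$.
\end{lemma}

\begin{proof}
For $\gamma\in H$, the coefficients of the characteristic polynomial of $\varrho(\gamma)$
are regular functions on $W$. They lie in $\overline k\subset\overline k(W)$, so they are
constant.
\end{proof}

\subsection{Linear groups}
By a \emph{local field} we mean $\C$ or a non-archimedean local field of any characteristic.

\begin{lemma}[Schur, see {\cite[(9.9)]{Lam01}}]\label{schur}
Over any field, a finitely generated torsion subgroup of $\GL_N$ is finite.\qed
\end{lemma}

\begin{lemma}[{\cite[Lemma 4.1]{Tit72}}]\label{tits}
Let $F$ be a finitely generated field. If $\alpha\in F^\times$ is not a root of unity, then
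$|\alpha|\neq1$ for some embedding of $F$ in a local field.\qed
\end{lemma}

We shall also use that, in characteristic $p$, an invertible matrix with eigenvalues in
$\overline\F_p$ has finite order, because it has a unipotent power.

\subsection{Harmonic maps of finite energy}
Let $\K$ be a local field and $\Delta_0$ the symmetric space or Bruhat--Tits building of
$\mathrm{PGL}_N(\K)$. Put $\Delta=\Delta_0\times\R$, where $\GL_N(\K)$ acts on $\R$ through
translation by $\log|\det|$. Then $(\Delta,d)$ is a proper CAT(0) space, on which
$\GL_N(\K)$ acts isometrically with compact stabilizers, and every bounded subgroup has a
fixed point. For $\K=\C$ we have $\Delta=\GL_N(\C)/\mathrm U(N)$.

Given $\varrho:\pi_1(M)\to\GL_N(\K)$, we view an equivariant map $\widetilde M\to\Delta$ as
a section of the flat bundle over $M$ with fibre $\Delta$. Its energy is an integral over $M$.

\begin{theorem}[Siu, Sampson, Corlette, Gromov--Schoen, Korevaar--Schoen]\label{harmonic}
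Let $M$ be a complete K\"ahler manifold of finite volume with finitely generated fundamental
group, and let $\varrho:\pi_1(M)\to\GL_N(\K)$ be irreducible. If there is a locally Lipschitz
equivariant map $\widetilde M\to\Delta$ of finite energy, then there is one, $u$, such that
$d(u,P)$ is plurisubharmonic for every $P\in\Delta$.
\end{theorem}

\begin{proof}
We indicate how to read this from the literature. By irreducibility, $\varrho$ fixes no point
at infinity of $\Delta_0$. So there is a locally Lipschitz equivariant map to $\Delta_0$ of
least energy \cite[Theorem 2.1.3, Remark 2.1.5, Theorem 2.2.1]{KS97}; compare
\cite[Theorem 2.2]{Cor92} and \cite[Theorem 7.1]{GS92}. For the factor $\R$, a minimizer is
given by orthogonal projection in the space of $L^2$ one-forms. Let $u$ be the product map.

A harmonic map $v$ of finite energy to $\R$ or to the symmetric space is pluriharmonic. Indeed,
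put $\beta=\nabla^{0,1}\partial v$. The Siu--Sampson formula \cite{Sam86} gives a form $\xi$
with $d\xi\geq|\beta|^2\,\mathrm{vol}$ and $|\xi|\leq c|\beta||dv|$. By Stokes,
$\int\psi^2|\beta|^2\leq4c^2\int|d\psi|^2|dv|^2$ for compactly supported $\psi$, and
completeness gives $\beta=0$. For $\K=\C$ we are done, since $d(\cdot,P)$ is convex.

For buildings, there is a closed set of Hausdorff codimension at least two, outside which $u$
is locally a pluriharmonic map into an apartment \cite[Theorem 6.4 and \S7]{GS92}; see also
\cite[Theorems 1.1 and 1.3]{BDM24}. By convexity, $d(u,P)$ is plurisubharmonic outside this
set. Such a set is removable for locally Lipschitz plurisubharmonic functions, as one sees by
using cut-off functions with $\int|d\psi|\to0$.
\end{proof}

\section{Proof of Theorem \ref{A}}\label{sec:A}

\subsection{Reduction to a curve}
Let $g:C\to X$ be a morphism from a connected smooth curve. A \emph{$g$-chain} is a loop in $X$
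of the form $g(c_1)\cdots g(c_m)$, where $c_1,\dots,c_m$ are paths in $C$. We take the base
point of $X$ in $Z$.

\begin{lemma}\label{chain}
Suppose that $\dim Y>0$ and that $f^*\varrho$ has finite image. For every
$\gamma_0\in\pi_1(Z)$ there are a morphism $g:C\to X$ as above with $g^*\varrho=1$, and a
$g$-chain $\gamma$ with $\varrho(\gamma)=\iota^*\varrho(\gamma_0)$.
\end{lemma}

\begin{proof}
Replace $Y$ by a finite \'etale cover, so that $f^*\varrho=1$. Then replace it by a smooth
partial compactification to which $f$ extends as a proper morphism to $X$. The new fundamental
group is a quotient of the old one, so $f^*\varrho=1$ still holds, and now $f(Y)=Z$.

Let $\widetilde Z$ be the universal cover of $Z$. The map $Y\times_Z\widetilde Z\to\widetilde Z$
is proper and surjective, and its source is a manifold. The images of the connected components
thus form a locally finite closed cover of the connected space $\widetilde Z$. So any two points
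are joined by a finite sequence of these images, each meeting the next. It follows that
$\gamma_0=f(c_1)\cdots f(c_m)$ for some paths $c_i$ in $Y$.

Let $C$ be the normalization of an irreducible curve in $Y$ through all the endpoints of the
$c_i$. Replace each $c_i$ by the image of a path in $C$ with the same endpoints in $Y$. This does
not change the monodromy, because $f^*\varrho=1$.
\end{proof}

Given $g:C\to X$, we fix a smooth projective compactification $\overline X$ whose boundary
$D=D_1+\dots+D_r$ has simple normal crossings. Let $\overline g:\overline C\to\overline X$ be the
extension of $g$ to the smooth completion of $C$. We choose $\overline X$ so that
$\deg\overline g^*D$ is minimal. Then
\begin{equation}\label{avoid}
\overline g(\overline C)\cap D_i\cap D_j=\varnothing\qquad(i\neq j).
\end{equation}
Otherwise we could blow up $D_i\cap D_j$. The pull-back of $D$ would be the new boundary plus the
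exceptional divisor, which meets the curve, so the degree would drop.

Let $\delta_j\in\pi_1(X)$ be a meridian of $D_j$. We call $\varrho$ \emph{quasi-unipotent} if the
eigenvalues of all the $\varrho(\delta_j)$ are roots of unity.

\subsection{Reduction to quasi-unipotent monodromy}
The next proposition is the key step.

\begin{proposition}\label{galois}
Let $\varrho:\pi_1(X)\to\GL_N(K)$ be absolutely irreducible with $g^*\varrho=1$, and let $\gamma$
be a $g$-chain. There are an algebraically closed field $\Omega$, containing the ring generated by
the entries of $\varrho$, and an irreducible quasi-unipotent $\varrho':\pi_1(X)\to\GL_N(\Omega)$
such that $g^*\varrho'=1$ and $\varrho'(\gamma)=\varrho(\gamma)$.
\end{proposition}

\begin{proof}
Let $B\subset\overline K$ be the ring generated by the entries of $\varrho$ and by the eigenvalues
$\lambda_{1j},\dots,\lambda_{Nj}$ of the $\varrho(\delta_j)$. It is a finitely generated domain, so
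it has a maximal ideal at which it is regular, and the residue field is a finite field $\F_q$. The
completion $A$ at this ideal is a profinite domain containing $B$. Thus $\varrho$ extends to a
continuous representation $\widehat\varrho:\widehat\pi_1(X)\to\GL_N(A)$ of the profinite completion.

Let $\Omega$ be an algebraic closure of the fraction field of $A$. The irreducible representations
$\varrho'$ over $\Omega$ with $g^*\varrho'=1$ and $\varrho'(\gamma)=\varrho(\gamma)$ form a locally
closed set $\mathcal R\subset\RB(X,N)(\Omega)$. Let $S\subset(\Omega^\times)^{Nr}$ be the set of
lists of eigenvalues of $\varrho'(\delta_1),\dots,\varrho'(\delta_r)$, for $\varrho'\in\mathcal R$.
It is constructible by Chevalley's theorem, and it contains $\lambda=(\lambda_{ij})$. We must find
a torsion point in $S$.

\smallskip
\emph{Step 1: Galois conjugates of $\varrho$ lie in $\mathcal R$.}
Write $\gamma=g(c_1)\cdots g(c_m)$. Choose a finitely generated field $F\subset\C$ over which
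$\overline X$, the $D_j$, $C$, $g$ and the endpoints of the $c_i$ are defined. The group
$G=\mathrm{Gal}(\overline F/F)$ acts on the profinite sets of \'etale paths between $F$-points of
$C$, and of $X$, compatibly with concatenation and with $g$ \cite[\S10]{Del89}. In particular it acts
on $\widehat\pi_1(X)$. For $\sigma\in G$, let $\varrho^\sigma$ be the restriction of
$\widehat\varrho\circ\sigma$ to $\pi_1(X)$.

The kernel of $\widehat\varrho$ contains the image of $\widehat\pi_1(C)$, which $\sigma$ preserves.
So $g^*\varrho^\sigma=1$. The path $\sigma(c_i)$ has the same endpoints as $c_i$, so the two differ by
an \'etale loop in $C$, whose image is killed by $\widehat\varrho$. Hence
$\varrho^\sigma(\gamma)=\varrho(\gamma)$. Finally, by Burnside's theorem, the image of
$\widehat\varrho$ contains $N^2$ linearly independent matrices. So does its dense subgroup
$\varrho^\sigma(\pi_1(X))$, since the non-vanishing of a determinant is an open condition. Thus
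$\varrho^\sigma$ is irreducible over $\Omega$.

\smallskip
\emph{Step 2: $S$ contains $\lambda^n$ for all $n$ in an arithmetic progression.}
Let $\chi:G\to\widehat\Z^\times$ be the cyclotomic character. As inertia along $D_j$ is a quotient of
$\widehat\Z(1)$, the element $\sigma(\delta_j)$ is conjugate to $\delta_j^{\chi(\sigma)}$; see
\cite[Lemma 2.1]{EK21}. For $e\in\widehat\Z$, the characteristic polynomial of
$\widehat\varrho(\delta_j^e)$ is $\prod_i(T-\lambda_{ij}^e)$, by continuity from $e\in\Z$. Step 1
therefore gives $\lambda^e\in S$ for all $e\in\chi(G)$.

Since $F$ is finitely generated, $\chi(G)$ is open. Choose a positive multiple $L$ of $q(q-1)$ such
that $\chi(G)$ contains every unit congruent to $1$ modulo $L$. Given $n\in1+L\Z$, let
$e\in\widehat\Z^\times$ have component $n$ at the primes dividing $L$, and $1$ at the other primes.
Then $e\in\chi(G)$. Moreover $\lambda^e=\lambda^n$, because the orders of the finite quotients of
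$A^\times$ involve only primes dividing $q(q-1)$. Hence $\lambda^n\in S$.

\smallskip
\emph{Step 3.}
Let $H\subset(\Omega^\times)^{Nr}$ be the Zariski closure of $\lambda^\Z$. The closure $V$ of
$\lambda^{1+L\Z}$ is a coset of a closed subgroup of finite index in $H$, so it is open in $H$. The
constructible set $S\cap V$ is dense in $V$, so it contains a non-empty open subset of $H$. But $H$ is
the product of a torus and a finite group, so its torsion points are dense. One of them lies in $S$.
\end{proof}

\begin{remark}
This is a variant of the density theorem \cite[Theorem 5.2]{EK21}, which is stated for complex
coefficients. Step 3 takes the place of de Jong's trick in that proof.
\end{remark}

\subsection{Quasi-unipotent representations}
Call a coordinate polydisc of radius $1/2$ in $\overline X$ \emph{adapted} if $D$ is given in it by
$z_1\cdots z_b=0$ for some $b\geq0$. Write $z_j=e^{-s_j+\sqrt{-1}\,\theta_j}$ for $j\leq b$. We give
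$X$ a K\"ahler metric of Poincar\'e type \cite[\S3]{Zuc79}. It is complete, has finite volume, and is
comparable near each point of $\overline X$ to
\begin{equation}\label{poincare}
\sum_{j\leq b}\frac{ds_j^2+d\theta_j^2}{s_j^2}+\sum_{j>b}|dz_j|^2 .
\end{equation}
The following lemma is well known; compare \cite{JZ96,CS08}. We include a proof.

\begin{lemma}\label{energy}
If $\K$ is a local field and $\varrho:\pi_1(X)\to\GL_N(\K)$ is quasi-unipotent, there is a locally
Lipschitz equivariant map $\widetilde X\to\Delta$ of finite energy.
\end{lemma}

\begin{proof}
Choose a smooth function $s\geq3$ on $X$ such that, in adapted polydiscs, $s-\sum_{j\leq b}s_j$ extends
smoothly across $D$. By \eqref{poincare},
\[
|d\log s|=O(1),\qquad |d\theta_j|=O(s),\qquad \int_X(\log s)^2\,\mathrm{vol}<\infty .
\]
All local estimates here are uniform on compact subsets of the polydisc, including near $D$.

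Cover $\overline X$ by finitely many adapted polydiscs $U_a$. We first find a section $u_a$ with bounded
gradient over each $U_a\cap X$. The local monodromies $T_1,\dots,T_b$ commute, and their eigenvalues are
roots of unity. If $\K$ is non-archimedean, the $T_j^{\pm1}$ are integral over $\mathcal O_\K$, so they
generate a bounded group. A fixed point of this group gives a flat section $u_a$.

If $\K=\C$, write $T_j=\exp(2\pi A_j)$, with $A_j$ a polynomial in $T_j$ having imaginary eigenvalues.
Choose a basis in which all the $A_j$ are upper triangular, and put
\[
t=\operatorname{diag}(s^{-1},\dots,s^{-N}),\qquad
h=\exp\Big(\sum\theta_jA_j\Big)\,t,\qquad u_a=h\,\mathrm U(N).
\]
This is equivariant, and $|du_a|$ is comparable to the norm of the hermitian part of
$h^{-1}dh=\sum t^{-1}A_jt\,d\theta_j+t^{-1}dt$. The diagonal entries of $t^{-1}A_jt$ are imaginary, and
the others are $O(1/s)$. So $|du_a|=O(1)$.

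Near a point of $U_a\cap U_{a'}$, a radial path of length $O(\log s)$ joins any point of $X$ to a fixed
compact subset of $U_a\cap U_{a'}\cap X$. Thus $d(u_a,u_{a'})=O(\log s)$. Let $(\psi_a)$ be a smooth
partition of unity on $\overline X$ subordinate to $(U_a)$; then $|d\psi_a|=O(1)$. Let $u_0(x)$ be the
barycentre of the points $u_a(x)$ with weights $\psi_a(x)$. In a complete CAT(0) space, the barycentre is
$1$-Lipschitz for the $L^1$ transport distance \cite[Theorem 6.3]{Stu03}. So the pointwise Lipschitz
constant of $u_0$ is at most
\[
\max_a|du_a|+\sum_a|d\psi_a|\cdot\max_{a,a'}d(u_a,u_{a'})=O(\log s),
\]
where only the indices with $x\in\operatorname{supp}\psi_a$ occur. This is square integrable.
\end{proof}

\begin{proposition}\label{bounded}
Let $\K$ be a local field, and let $\varrho:\pi_1(X)\to\GL_N(\K)$ be irreducible and quasi-unipotent with
$g^*\varrho=1$. For every $g$-chain $\gamma$, the matrix $\varrho(\gamma)$ lies in a compact subgroup.
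\end{proposition}

\begin{proof}
Let $u$ be the section given by Lemma \ref{energy} and Theorem \ref{harmonic}. Since $g^*\varrho=1$, its
pull-back is a continuous map $v:C\to\Delta$. We claim that $v$ is bounded near each point
$c\in\overline C\setminus C$. This is clear if $\overline g(c)\in X$.

Otherwise, by \eqref{avoid}, the point $\overline g(c)$ is the centre of an adapted polydisc $U$ with
coordinates $(z,w)$ in which $D=\{z=0\}$. A small loop around $c$ maps to a positive power of the generator
of $\pi_1(U\cap X)=\Z$. So the local monodromy has finite order, and it fixes some $P\in\Delta$. Then
$\varphi=d(u,P)\geq0$ is a single-valued continuous plurisubharmonic function on $U\cap X$ with
$\int|d\varphi|^2<\infty$.

Restrict to $|z|,|w|\leq1/3$, and let $\mu$ be the maximum of $\varphi$ on $|z|=1/3$. By \eqref{poincare}
and Fubini, for almost every $w$ the function $\varphi(\cdot,w)$ has finite Dirichlet integral on the
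punctured disc. For such $w$, its mean over the circle $|z|=e^{-y}$ is a convex function of $y$ with square
integrable derivative, hence non-increasing. So all these means are at most $\mu$, and by continuity this
holds for every $w$. For $0<|z|\leq1/6$, the disc of radius $|z|/2$ about $z$ lies in an annulus centred at
$0$ of eight times its area. The mean value inequality gives $\varphi(z,w)\leq8\mu$. The claim follows.

Fix $c_0\in C$. The function $d(v,v(c_0))$ is subharmonic and bounded on $C$. It extends subharmonically to
the compact curve $\overline C$, so it is constant, equal to $0$. This means that $u$ is parallel along the
image of every path in $C$, and hence along $\gamma$. So $\varrho(\gamma)$ fixes a point of $\Delta$.
\end{proof}

\subsection{Proof of Theorems \ref{C} and \ref{A}}

\begin{proof}[Proof of Theorem \ref{C}]
We may assume that $\dim Y>0$ and that $K$ is algebraically closed; in characteristic zero, extension of
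scalars preserves semisimplicity. By Lemmas \ref{schur} and \ref{chain}, it suffices to show that
$\varrho(\gamma)$ has finite order when $g^*\varrho=1$ and $\gamma$ is a $g$-chain. We may check this on the
irreducible constituents of $\varrho$: in characteristic zero $\varrho$ is their direct sum, and in
characteristic $p$ unipotent matrices have finite order. By Proposition \ref{galois}, we may then assume
that $\varrho$ is absolutely irreducible and quasi-unipotent.

Let $F$ be the field generated by the entries of $\varrho$ and the eigenvalues of $\varrho(\gamma)$. For every
embedding of $F$ in a local field, Proposition \ref{bounded} shows that these eigenvalues have absolute value
$1$. By Lemma \ref{tits} they are roots of unity. In characteristic $p$ this finishes the proof. In
characteristic zero, embed $F$ in $\C$. Then $\varrho(\gamma)$ lies in a compact subgroup of $\GL_N(\C)$, so it
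is also diagonalizable, and it has finite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Consider the closed subset of $\RB(X,N)_{\overline k}$ defined by $f^*\varrho=1$ if $k=\Q$, and by
$[f^*\varrho]=[1]$ if $k=\F_p$. Let $W_1,\dots,W_\ell$ be its irreducible components. If $\varrho$ is a point of
this set with values in any field, then $f^*\varrho$ has finite image; for $k=\F_p$ this follows from Lemma
\ref{schur}. The same holds for $f^*(\varrho^{ss})$. By Theorem \ref{C}, $\iota^*(\varrho^{ss})$ has finite
image, and therefore so does its semisimplification $(\iota^*\varrho)^{ss}$.

Choose $\varrho_i\in W_i(\overline k)$ and put $\tau_i=(\iota^*\varrho_i)^{ss}$, which has finite image. At the
generic point of $W_i$, the eigenvalues of the elements of $\pi_1(Z)$ are roots of unity. By Lemma
\ref{generic}, $[\iota^*\varrho]=[\tau_i]$ for every $\varrho\in W_i(\overline K)$.

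Now let $\varrho$ be as in (i) or (ii). It lies on some $W_i$, and $\iota^*\varrho$ has finite image by Theorem
\ref{C}. This proves (ii). In case (i), $\iota^*\varrho$ is semisimple by Maschke's theorem, so it is conjugate
to $\tau_i$.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{sec:B}

Call a representation \emph{algebraic} if the eigenvalues of all elements of its image are algebraic over the
prime field.

\begin{proposition}\label{algebraic}
Let $\varrho:\pi_1(X)\to\GL_N(K)$ be any representation over any field. If $f^*\varrho$ is algebraic, so is
$\iota^*\varrho$.
\end{proposition}

\begin{proof}
In characteristic $p$, an algebraic representation of a finitely generated group has finite image by Lemma
\ref{schur}. So Theorem \ref{C} applies.

In characteristic zero, suppose that an element of $\iota^*\varrho(\pi_1(Z))$ has a transcendental eigenvalue
$\alpha$. Let $B$ be the ring generated by $\alpha$ and the entries of $\varrho$. The morphism
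$\operatorname{Spec}B\to\operatorname{Spec}\Z[\alpha]$ is dominant and of finite type. Its image contains a
non-empty open set, hence the prime ideal $p\Z[\alpha]$ for $p$ large. So there is a homomorphism $\phi$ from $B$
to a field of characteristic $p$ such that $\phi(\alpha)$ is transcendental over $\F_p$.

An element of $B$ that is algebraic over $\Q$ is a root of a primitive integer polynomial, so $\phi$ maps it into
$\overline\F_p$. This applies to the coefficients of the characteristic polynomials of $f^*\varrho$. Thus
$f^*(\phi\circ\varrho)$ is algebraic, while $\iota^*(\phi\circ\varrho)$ is not. This contradicts the first case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Both schemes are of finite type over $k$, so it suffices to show that the fibre over each $\overline k$-point
$[\sigma]$ is finite. The condition $[f^*\varrho]=[\sigma]$ defines a closed subset of $\RB(X,N)_{\overline k}$
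which maps onto this fibre. Let $W$ be one of its finitely many irreducible components, with generic point $\eta$.
Then $f^*\eta$ is algebraic, hence so is $\iota^*\eta$ by Proposition \ref{algebraic}. Every element of $\pi_1(X)$
has a positive power in the image of $\pi_1(Z)$, so $\eta$ itself is algebraic. By Lemma \ref{generic}, $W$ maps to
a single point of $\MB(X,N)_k$.
\end{proof}

\begin{remark}
Without the assumption on the index, the same argument shows that $[\iota^*\varrho]$ is constant on $W$. So
$[\iota^*\varrho]$ takes finitely many values, all defined over $\overline k$, on the representations with
$[f^*\varrho]=[\sigma]$. For $\sigma=1$ this is the form of Theorem \ref{A} given in the abstract of \cite{DL23}.
\end{remark}

\begin{thebibliography}{BDDM22}

\bibitem[BBT24]{BBT24} B. Bakker, Y. Brunebarbe, J. Tsimerman, \emph{The linear Shafarevich conjecture for
quasiprojective varieties and algebraicity of Shafarevich morphisms}, arXiv:2408.16441.

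\bibitem[BDM24]{BDM24} C. Breiner, B. K. Dees, C. Mese, \emph{Harmonic maps into Euclidean buildings and
non-Archimedean superrigidity}, arXiv:2408.02783.

\bibitem[BDDM22]{BDDM22} D. Brotbek, G. Daskalopoulos, Y. Deng, C. Mese, \emph{Pluriharmonic maps into buildings
and symmetric differentials}, arXiv:2206.11835.

\bibitem[Bru23]{Bru23} Y. Brunebarbe, \emph{Existence of the Shafarevich morphism for semisimple local systems on
quasi-projective varieties}, arXiv:2305.09741.

\bibitem[CDY22]{CDY22} B. Cadorel, Y. Deng, K. Yamanoi, \emph{Hyperbolicity and fundamental groups of complex
quasi-projective varieties}, arXiv:2212.12225.

\bibitem[Cor92]{Cor92} K. Corlette, \emph{Archimedean superrigidity and hyperbolic geometry}, Ann. of Math. 135
(1992), 165--182.

\bibitem[CS08]{CS08} K. Corlette, C. Simpson, \emph{On the classification of rank-two representations of
quasiprojective fundamental groups}, Compos. Math. 144 (2008), 1271--1331.

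\bibitem[Del74]{Del74} P. Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974), 5--77.

\bibitem[Del89]{Del89} P. Deligne, \emph{Le groupe fondamental de la droite projective moins trois points}, in
Galois groups over $\Q$, MSRI Publ. 16 (1989), 79--297.

\bibitem[DL23]{DL23} Y. Deng, Y. Liu, \emph{Quasi-finiteness of morphisms between character varieties},
arXiv:2311.13299.

\bibitem[DY23]{DY23} Y. Deng, K. Yamanoi, with L. Katzarkov, \emph{Reductive Shafarevich conjecture},
arXiv:2306.03070.

\bibitem[DY24]{DY24} Y. Deng, K. Yamanoi, \emph{Linear Shafarevich conjecture in positive characteristic,
hyperbolicity and applications}, arXiv:2403.16199.

\bibitem[EK21]{EK21} H. Esnault, M. Kerz, \emph{Local systems with quasi-unipotent monodromy at infinity are
dense}, arXiv:2101.00487.

\bibitem[GS92]{GS92} M. Gromov, R. Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity
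for lattices in groups of rank one}, Publ. Math. IH\'ES 76 (1992), 165--246.

\bibitem[JZ96]{JZ96} J. Jost, K. Zuo, \emph{Harmonic maps and $\mathrm{Sl}(r,\C)$-representations of fundamental
groups of quasiprojective manifolds}, J. Algebraic Geom. 5 (1996), 77--106.

\bibitem[KS97]{KS97} N. Korevaar, R. Schoen, \emph{Global existence theorems for harmonic maps to non-locally
compact spaces}, Comm. Anal. Geom. 5 (1997), 333--387.

\bibitem[Lam01]{Lam01} T. Y. Lam, \emph{A first course in noncommutative rings}, 2nd ed., Springer, 2001.

\bibitem[Las95]{Las95} B. Lasell, \emph{Complex local systems and morphisms of varieties}, Compositio Math. 98
(1995), 141--166.

\bibitem[LR96]{LR96} B. Lasell, M. Ramachandran, \emph{Observations on harmonic maps and singular varieties},
Ann. Sci. \'Ecole Norm. Sup. 29 (1996), 135--148.

\bibitem[Moc07]{Moc07} T. Mochizuki, \emph{Asymptotic behaviour of tame harmonic bundles and an application to
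pure twistor $D$-modules I, II}, Mem. Amer. Math. Soc. 185 (2007).

\bibitem[Sam86]{Sam86} J. H. Sampson, \emph{Applications of harmonic maps to K\"ahler geometry}, Contemp. Math. 49
(1986), 125--134.

\bibitem[Stu03]{Stu03} K.-T. Sturm, \emph{Probability measures on metric spaces of nonpositive curvature},
Contemp. Math. 338 (2003), 357--390.

\bibitem[Tit72]{Tit72} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra 20 (1972), 250--270.

\bibitem[Zuc79]{Zuc79} S. Zucker, \emph{Hodge theory with degenerating coefficients: $L_2$ cohomology in the
Poincar\'e metric}, Ann. of Math. 109 (1979), 415--476.

\end{thebibliography}

\end{document}
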